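\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Fixed Smoothing for Weakly Convex Composite Functions: The Classical ADMM Converges without Surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
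\maketitle

\begin{abstract}
We consider the alternating direction method of multipliers (ADMM) for the sum of two weakly convex functions, one of them composed with a linear operator. We prove that the unmodified method, with a fixed and sufficiently large penalty $\beta$, converges whenever each function is the sum of a smooth function and a convex piecewise quadratic one. Both functions may be nonsmooth, their sum may be nonconvex, and the operator need not be surjective. The method needs $\cO(\eps^{-2})$ iterations to reach accuracy $\eps$. On piecewise quadratic problems, including nonconvex quadratic programs and anisotropic total variation with MCP or SCAD, the iterates and multipliers converge linearly to an exact stationary point. The results extend to Douglas--Rachford splitting and the primal-dual hybrid gradient method, and convergence holds for isotropic total variation for almost all data. For a general Lipschitz weakly convex term, the method attains accuracy $\cO(\beta^{-1/2})$. Examples show that this accuracy and our penalty threshold have the correct order.
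\end{abstract}

\section{Introduction}

B\"ohm and Wright~\cite{BW} minimize $h(x)+g(Ax)$, with $h$ smooth and $g$ weakly convex, by gradient steps on a Moreau envelope whose parameter is driven to zero. They obtain approximate stationarity in $\cO(\eps^{-3})$ iterations, and they need $A$ to be surjective to obtain it at a single point. In applications, such problems are very often solved by ADMM, which keeps the smoothing parameter fixed and shifts the argument of the envelope by a multiplier. To our knowledge, it has remained open whether ADMM converges when the objective is nonconvex and $A$ is not surjective. This is the situation for total variation in two or more dimensions.

We show that it does converge, for a class that contains the regularizers and losses of~\cite{BW} and all quadratic programs that are bounded below. The usual proof for nonconvex ADMM bounds the change in the multiplier by the change in the primal iterate, which requires smoothness and surjectivity. We bound it instead in terms of the change in the \emph{residual}. The squares of these changes telescope up to a small error, because the iteration is almost firmly nonexpansive when the penalty is large.

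Section~\ref{sec:problem} presents the problem class and earlier results. Section~\ref{sec:prelim} introduces the geometric property that replaces surjectivity. The convergence theorems are in Section~\ref{sec:main}, and Section~\ref{sec:limits} gives the examples that delimit them.

\section{Problem Class and Algorithmic Approach}\label{sec:problem}

We consider
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\;F(x):=f(x)+g(Ax)+h(x),\qquad A\in\R^{n\times d},
\end{equation}
and assume throughout that $F^*:=\inf F$ is finite. The functions $f$ and $g$ are proper, lower semicontinuous and weakly convex, so each becomes convex when a multiple of $\|\cdot\|^2$ is added. The function $h$ is \emph{smooth}, by which we always mean that its gradient is Lipschitz continuous. A smooth term may be placed in $f$ or in $h$; only $h$ is linearized by the algorithm.

\begin{definition}
A function is \emph{piecewise quadratic} if its domain is a finite union of polyhedra, on each of which it agrees with a polynomial of degree at most two. The class $\cP$ consists of all sums of a smooth function and a proper convex piecewise quadratic function.
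\end{definition}

Fix a matrix $G\succeq0$ with $A^TA+G\succ0$, and with $G\succ0$ if $h\ne0$. For a penalty $\beta>0$, the steps are
\begin{equation}\label{eq:admm}
\begin{aligned}
x_{k+1}&=\argmin_x\Big\{f(x)+\ip{\nabla h(x_k)+A^Ty_k}{x}+\tfrac\beta2\|Ax-z_k\|^2+\tfrac\beta2\|x-x_k\|_G^2\Big\},\\
z_{k+1}&=\prox_{g/\beta}(Ax_{k+1}+y_k/\beta),\\
y_{k+1}&=y_k+\beta(Ax_{k+1}-z_{k+1}).
\end{aligned}
\end{equation}
With $h=0$ and $G=0$ this is the classical ADMM~\cite{GM}. If also $A=I$, it is Douglas--Rachford splitting. With $G=\alpha I-A^TA$ and $\alpha>\|A\|^2$, it is the primal-dual hybrid gradient method~\cite{CP,MSMC}, with an explicit gradient step as in~\cite{Condat,Vu}. In this last case, if $f=0$ and $\mu=1/\beta$, then
\[
x_{k+1}=x_k-\tfrac\mu\alpha\big(\nabla h(x_k)+A^T(2y_k-y_{k-1})\big),\qquad y_{k+1}=\nabla g_\mu(Ax_{k+1}+\mu y_k),
\]
where $g_\mu$ is the Moreau envelope. These are the operations of variable smoothing, with $\mu$ frozen.

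The choice $G=0$ is also covered when $A$ has a kernel, provided that $h=0$ and $f$ is a quadratic that is positive definite on that kernel. The $x$-step then minimizes out the kernel component, and doing so beforehand gives an equivalent problem with an injective operator.

\subsection{Composite Problems}

\paragraph{Weakly Convex Regularizers.}
The minimax concave penalty (MCP), the smoothly clipped absolute deviation (SCAD) and the fractional penalty are each a multiple of $|\cdot|$ plus a smooth function; see~\cite{BW} for the formulas. They belong to $\cP$, and the first two are piecewise quadratic. With such a penalty $\varphi$ and the incidence matrix $A$ of the pixel grid, anisotropic total variation denoising reads
\begin{equation}\label{eq:tv}
\min_x\;\tfrac12\|x-b\|^2+\sum_e\varphi\big((Ax)_e\big).
\end{equation}
Here $A$ has about twice as many rows as columns. The isotropic version applies $\varphi$ to Euclidean norms of pairs of differences. It lies outside $\cP$ and is treated in Section~\ref{sec:iso}.

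\paragraph{Weakly Convex Losses.}
The Tukey and Cauchy losses are smooth, and the absolute and hinge losses are convex and piecewise linear. Any of them can be combined with the regularizers above and with polyhedral constraints.

\paragraph{Nonconvex Quadratic Programs.}
Let $f$ be an indefinite quadratic restricted to an affine space, and let $g$ be the indicator function of a box. This is the usual splitting of a quadratic program, and neither term is smooth.

\subsection{Convergence Results for Weakly Convex Problems}

Global convergence of nonconvex ADMM is known when one term is smooth and a surjectivity or range condition holds~\cite{LP15,HLR,WYZ,BN}. The corresponding results for Douglas--Rachford splitting require one of the two functions to be smooth~\cite{LP16,TP}. A second group of results allows a weakly convex term if the other term is convex enough to compensate for it~\cite{MSMC,GHY}, or under restricted strong convexity~\cite{BS}. Weak convexity cannot simply be dropped: \cite{WYZ} gives a divergent example involving $-|x|$.

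Other guarantees are obtained by changing the method. The closest to ours are those of Zhang and Luo~\cite{ZL20,ZL22}. They prove an $\cO(\eps^{-2})$ bound for smooth objectives with polyhedral constraints, using Hoffman-type error bounds, for an augmented Lagrangian method with an added, slowly moving proximal center. The order $\eps^{-2}$ is therefore not new for polyhedral problems. What we add is that the classical iteration converges without this device. Without polyhedral structure, the best bound is $\cO(\eps^{-5/2})$, attained for example by a regularized augmented Lagrangian method with momentum~\cite{LDHC}. This order is optimal for deterministic methods on nonconvex-concave minimax problems~\cite{PZL}.

Several of our tools are borrowed. The energy $E_k$ below is the Douglas--Rachford envelope~\cite{TP} in its three-term form~\cite{LY}. Inequality~\eqref{eq:res} is a perturbation of the monotonicity of the residual in convex ADMM~\cite{HY}. Adding a multiple of the squared residual to the augmented Lagrangian is an idea of Hong, Hajinezhad and Zhao~\cite{HHZ}, who treat smooth objectives with linear equality constraints and can solve for the multiplier. The new ingredients are the multiplier estimate~\eqref{eq:key}, which allows both terms to be nonsmooth, and the treatment of large residuals in Lemma~\ref{lem:potential}.

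\section{Preliminaries}\label{sec:prelim}

We write $\partial$ for the Fr\'echet subdifferential. If $g+\frac L2\|\cdot\|^2$ is convex, we call $g$ \emph{$L$-weakly convex}. In that case, for $p\in\partial g(u)$, $p'\in\partial g(u')$ and any $w$,
\begin{align}
g(w)&\ge g(u)+\ip{p}{w-u}-\tfrac L2\|w-u\|^2,\label{eq:sub}\\
\ip{p-p'}{u-u'}&\ge-L\|u-u'\|^2.\label{eq:mono}
\end{align}
For $\gamma L<1$, the map $\prox_{\gamma g}$ is single-valued and $(1-\gamma L)^{-1}$-Lipschitz, and $u=\prox_{\gamma g}(s)$ holds exactly when $(s-u)/\gamma\in\partial g(u)$.

\subsection{Stationarity}

Consider first the additive problem $F=f+g+h$. Let $L>0$ be such that $f$ and $g$ are $L$-weakly convex and $\nabla h$ is $L$-Lipschitz. A splitting method produces subgradients $p\in\partial g(u)$ and $q\in\partial f(v)$ at two different points. We call such a quadruple $(u,p;v,q)$ a \emph{pair}, and we ask whether both subgradients can be moved to one point.

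\begin{definition}\label{def:cp}
Let $\kappa\ge1$. A point $w$ is a \emph{$\kappa$-common point} of the pair $(u,p;v,q)$ if there are $p'\in\partial g(w)$ and $q'\in\partial f(w)$ with
\[
\max\big\{\|w-u\|,\ \|w-v\|,\ L^{-1}\|p'-p\|,\ L^{-1}\|q'-q\|\big\}\le\kappa\|u-v\|.
\]
The problem has the \emph{common point property} with constants $\kappa$ and $\delta\in(0,\infty]$ if every pair with $\|u-v\|\le\delta$ has a $\kappa$-common point.
\end{definition}

If one of $f$ and $g$ is smooth, the property holds with $\delta=\infty$: take for $w$ the argument of the other function. It also holds throughout $\cP$, with no constraint qualification.

\begin{lemma}\label{lem:plq}
If $f,g\in\cP$, then the common point property holds for some $\kappa$ and $\delta$. These constants are unchanged when linear functions are added to $f$ or $g$.
\end{lemma}
\begin{proof}
Adding smooth functions changes only the constant $\kappa$, and adding linear ones changes nothing. So let $f$ and $g$ be convex and piecewise quadratic. The graphs of their subdifferentials are finite unions of polyhedra~\cite[Proposition~12.30]{RW}. Hence the set of pairs is a finite union of polyhedra $\Omega$.

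If $\Omega$ contains an element with $u=v$, Hoffman's bound~\cite{Hoffman} shows that each element of $\Omega$ is within a constant times $\|u-v\|$ of such an element. Otherwise, the image of $\Omega$ under $(u,p;v,q)\mapsto u-v$ is a polyhedron that misses the origin, so $\|u-v\|$ has a positive lower bound on $\Omega$. Take $\delta$ smaller than all of these lower bounds.
\end{proof}

\subsection{Stationarity for the Composite Problem}\label{sec:lift}

A standard lifting (see, for example,~\cite{OV}) reduces~\eqref{eq:problem} to the additive case. Define the injective map $Bx:=(Ax,G^{1/2}x)$, and let $S$ be its range. Set
\[
\hat f(Bx):=f(x),\qquad \hat g(z,z'):=g(z),\qquad \hat h(z,z'):=h(G^{-1/2}z'),
\]
with $\hat f=+\infty$ outside $S$, and $\hat h=0$ if $h=0$. The sum $\hat F$ of these functions satisfies $\hat F(Bx)=F(x)$. Lifting preserves weak convexity, membership in $\cP$, and the Lipschitz constant of $g$. \emph{The constants $L$, $\kappa$ and $\delta$ always refer to the lifted problem}, which does not depend on $\beta$.

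We assume that $y_1\in\partial g(z_1)$; this relation holds automatically after one iteration. Put $\gamma:=1/\beta$ and
\[
u_k:=(z_k,G^{1/2}x_k),\quad p_k:=(y_k,0),\quad v_k:=Bx_{k+1},\quad r_k:=v_k-u_k,\quad s_k:=u_k+\gamma p_k.
\]
By substitution, \eqref{eq:admm} becomes the three-operator iteration of~\cite{DY}:
\begin{equation}\label{eq:dr}
u_k=\prox_{\gamma\hat g}(s_k),\qquad v_k=\prox_{\gamma\hat f}\big(2u_k-s_k-\gamma\nabla\hat h(u_k)\big),\qquad s_{k+1}=s_k+r_k.
\end{equation}
Thus $p_k\in\partial\hat g(u_k)$, and there is $q_k\in\partial\hat f(v_k)$ such that
\begin{equation}\label{eq:r}
r_k=-\gamma\big(p_k+q_k+\nabla\hat h(u_k)\big).
\end{equation}
We call $(u_k,p_k;v_k,q_k)$ the \emph{$k$th pair}, and we measure progress by $R_k:=\beta\|r_k\|$. Multiplying~\eqref{eq:r} by $B^T$, we find for $\beta>L$ that $y_k\in\partial g(z_k)$ and
\[
\dist\big(-\nabla h(x_{k+1})-A^Ty_k,\partial f(x_{k+1})\big)\le2\|B\|R_k,\qquad \|Ax_{k+1}-z_k\|\le R_k/\beta.
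\]
So $R_k$ controls both the criticality and the feasibility measure of~\cite{BW}.

\paragraph{Surjectivity of $A$.}
If $f$ is smooth and $A$ is surjective, the common point property holds with $\delta=\infty$ for every $g$. For $u=(z,z')$ and $v=Bx$, take $w=B\big(x-A^\dagger(Ax-z)\big)$, which is the correction used in~\cite{BW}.

\paragraph{Total Variation.}
For~\eqref{eq:tv}, let $L$ bound the Lipschitz constants of the gradients of the lifted smooth parts. Given $u=(z,z')$ and $v=Bx$, let $\tilde x$ be the projection of $x$ onto the cone on which each $(A\tilde x)_e$ is zero or has the sign of $z_e$. The point $x$ violates these constraints by at most $\|Ax-z\|$. Linearly independent rows of $A$ form a forest, so they have a right inverse with entries in $\{0,\pm1\}$, and their least singular value is at least $1/d$. Hoffman's bound then gives $\|\tilde x-x\|\le d\|Ax-z\|$. Every subgradient of $\|\cdot\|_1$ at $z$ is also a subgradient at $A\tilde x$. Hence $w=B\tilde x$ is a common point, with
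\begin{equation}\label{eq:tvkappa}
\kappa=1+d\|B\|,\qquad\delta=\infty.
\end{equation}

\section{Fixed Smoothing}\label{sec:main}

\begin{algorithm}[ht]
\caption{ADMM with a Fixed Penalty}\label{alg}
\begin{algorithmic}
\REQUIRE $\beta>0$ and $(x_1,z_1,y_1)$ with $y_1\in\partial g(z_1)$;
\FOR{$k=1,2,3,\dotsc$}
\STATE Compute $x_{k+1}$, $z_{k+1}$ and $y_{k+1}$ from~\eqref{eq:admm};
\ENDFOR
\end{algorithmic}
\end{algorithm}

We say that the start is \emph{consistent} if $z_1=Ax_1$ and $\partial f(x_1)\neq\emptyset$. In that case, define
\[
\Gamma:=\dist\big(-p_1-\nabla\hat h(u_1),\partial\hat f(u_1)\big),\qquad
\Lambda:=\beta\big(F(x_1)-F^*\big)+2L_g^2+50\kappa^2\Gamma^2.
\]
Here $L_g$ is the Lipschitz constant of $g$, and its term is omitted when Lipschitz continuity is not assumed. The number $\Gamma$ is independent of $\beta$. In the lemmas and proofs we work with the lifted problem and drop the hats. Numerical constants have not been optimized.

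\subsection{A Bound without Structural Assumptions}

Our first result covers the whole problem class of~\cite{BW}.

\begin{theorem}\label{thm:general}
Let $g$ be $L_g$-Lipschitz continuous and let the start be consistent. Given $\eps>0$, put $\kappa:=\max\{1,25L_g/\eps\}$. If $\beta\ge10^4\kappa^2L$, then Algorithm~\ref{alg} reaches $R_k\le\eps$ for some $k\le1+8\Lambda\eps^{-2}$.
\end{theorem}

A fixed penalty thus yields accuracy $\cO(L_g\sqrt{L/\beta})$, and the smallest admissible penalty gives a complexity of $\cO(\eps^{-4})$. We derive this theorem, and the exact convergence results that follow it, from two lemmas. The first concerns a single step and the augmented Lagrangian
\[
E_k:=f(v_k)+g(u_k)+h(u_k)+\ip{p_k+\nabla h(u_k)}{r_k}+\frac1{2\gamma}\|r_k\|^2.
\]

\begin{lemma}\label{lem:step}
Let $\eta:=\gamma L\le1/100$. Write $r:=r_k$, $r^+:=r_{k+1}$, $D:=r^+-r$ and $P:=\gamma(p_{k+1}-p_k)$. Then $\|P\|\le\|r\|$, and
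\begin{align}
\|r^+\|^2+\|D\|^2&\le(1+8\eta)\|r\|^2,\label{eq:res}\\
\gamma(E_{k+1}-E_k)&\le\tfrac32\ip{P}{r}-\big(\tfrac12-3\eta\big)\|r\|^2.\label{eq:energy}
\end{align}
If the $k$th pair has a $\kappa$-common point, then also
\begin{equation}\label{eq:key}
\ip{P}{r}\le3.1\,\kappa\|r\|\|D\|+16\,\eta\kappa^2\|r\|^2.
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $k$ and mark the index $k+1$ by a plus sign. Let
\[
U:=u^+-u,\quad V:=v^+-v,\quad Q:=\gamma(q^+-q),\quad H:=\gamma\big(\nabla h(u^+)-\nabla h(u)\big).
\]
From~\eqref{eq:dr}, \eqref{eq:r} and~\eqref{eq:mono} we have
\begin{gather}
U+P=r,\qquad V=U+D,\qquad Q=-(D+P+H),\label{eq:id}\\
\ip UP\ge-\eta\|U\|^2,\qquad \ip VQ\ge-\eta\|V\|^2,\qquad\|H\|\le\eta\|U\|.\label{eq:hyp}
\end{gather}
It follows that $\ip rU\ge(1-\eta)\|U\|^2$ and $\|P\|^2\le\|r\|^2-(1-2\eta)\|U\|^2$. Moreover, $V+Q=U-P-H$ and $\|U-P\|^2\le\|r\|^2+4\eta\|U\|^2$, while $\|V+Q\|\ge(1-\eta)\|V\|$. Therefore
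\[
\|P\|\le\|r\|,\qquad\|U\|\le1.1\|r\|,\qquad\|V\|\le1.1\|r\|.
\]
Expanding $\ip VQ$ by~\eqref{eq:id} and applying~\eqref{eq:hyp}, we get
\[
\|D\|^2+\ip Dr=-\ip VQ-\ip VH-\ip UP\le4\eta\|r\|^2.
\]
Doubling this and adding $\|r\|^2$ gives~\eqref{eq:res}.

The point $v^+$ minimizes the expression defining $E_{k+1}$, so replacing it by $v$ gives an upper bound. We have $v-u^+=P$, and by~\eqref{eq:sub},
\[
g(u^+)+h(u^+)\le g(u)+h(u)+\ip{p^++\nabla h(u^+)}{U}+L\|U\|^2.
\]
Consequently,
\[
\gamma(E_{k+1}-E_k)\le\ip{P+H}{r}+\eta\|U\|^2+\tfrac12\|P\|^2-\tfrac12\|r\|^2.
\]
Since $\|P\|^2\le\ip Pr+\eta\|U\|^2$, this proves~\eqref{eq:energy}.

Now let $w$, $p'$ and $q'$ be as in Definition~\ref{def:cp}. Both $u^+$ and $v^+$ lie within $2.1\kappa\|r\|$ of $w$. We apply~\eqref{eq:mono} to $(u^+,p^+)$ and $(w,p')$, and then replace $p'$ by $p$, to obtain
\[
\ip{u^+-w}{P}\ge-\eta\|u^+-w\|^2-\eta\kappa\|r\|\|u^+-w\|\ge-6.6\,\eta\kappa^2\|r\|^2.
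\]
The same lower bound holds for $\ip{v^+-w}{Q}$. In the sum of these two inner products, $w$ cancels from the terms that involve $P$:
\[
\ip{u^+-w}{P}+\ip{v^+-w}{Q}=-\ip{r^+}{P}-\ip{v^+-w}{D+H}.
\]
Hence $\ip{r^+}{P}\le2.1\kappa\|r\|\|D\|+16\eta\kappa^2\|r\|^2$. Adding $-\ip DP\le\|D\|\|r\|$ yields~\eqref{eq:key}.
\end{proof}

The second lemma builds a potential function. We use~\eqref{eq:key} when the residual is small, and summation by parts when it is large. Given a threshold $\bar R\in(0,\infty]$, let $\psi(r)$ be $r$ minus its projection onto the ball of radius $\gamma\bar R/12$ about the origin. This map is nonexpansive, and it vanishes if $\bar R=\infty$. Define
\[
\Phi_k:=E_k-\tfrac32\ip{p_k}{\psi(r_k)}+40\kappa^2\gamma R_k^2.
\]

\begin{lemma}\label{lem:potential}
Let $\kappa\ge1$ and $\beta\ge10^4\kappa^2L$. If $\bar R<\infty$, assume that $g$ is $L_g$-Lipschitz continuous and $\kappa\ge25L_g/\bar R$.
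\begin{enumerate}
\item[(a)] If $R_k>\bar R$, or if the $k$th pair has a $\kappa$-common point, then $\Phi_{k+1}\le\Phi_k-\gamma R_k^2/8$.
\item[(b)] If $g$ is $L_g$-Lipschitz continuous, then $\Phi_k\ge F(v_k)-\gamma L_g^2$.
\item[(c)] If $w_k$ is a $\kappa$-common point of the $k$th pair and $\psi(r_k)=0$, then
\[
38\kappa^2\gamma R_k^2\le\Phi_k-F(w_k)\le42\kappa^2\gamma R_k^2,\qquad\dist\big(0,\partial F(w_k)\big)\le2R_k.
\]
\item[(d)] For a consistent start, $\Phi_1\le F(u_1)+\gamma L_g^2+50\kappa^2\gamma\Gamma^2$. The term $\gamma L_g^2$ can be omitted if $\bar R=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $r=tr+\psi(r)$, where $t\in[0,1]$ and $t\|r\|\le\gamma\bar R/12$. If $R_k>\bar R$, then $t\ip Pr\le\|r\|^2/12$. Otherwise~\eqref{eq:key} applies. In both cases,
\[
t\ip Pr\le\tfrac1{12}\|r\|^2+3.1\kappa\|r\|\|D\|+16\eta\kappa^2\|r\|^2.
\]
For the remaining part of $\ip Pr$, we use the identity
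\[
\ip{P}{\psi(r)}-\gamma\big(\ip{p^+}{\psi(r^+)}-\ip{p}{\psi(r)}\big)=-\gamma\ip{p^+}{\psi(r^+)-\psi(r)}.
\]
The right-hand side vanishes unless $\|r\|$ or $\|r^+\|$ exceeds $\gamma\bar R/12$. In that event, \eqref{eq:res} gives $\gamma\le12.5\|r\|/\bar R$, so the right-hand side is at most $\gamma L_g\|D\|\le\frac12\kappa\|r\|\|D\|$. Combining these bounds with~\eqref{eq:res} and~\eqref{eq:energy}, we obtain
\[
\gamma(\Phi_{k+1}-\Phi_k)\le5.4\kappa\|r\|\|D\|-40\kappa^2\|D\|^2-\big(\tfrac38-347\eta\kappa^2\big)\|r\|^2.
\]
The first two terms sum to at most $\frac3{16}\|r\|^2$, and $347\eta\kappa^2\le\frac1{16}$. This proves (a).

(b) We have $g(u)+\ip pr\ge g(v)-2L_g\|r\|$ and $h(u)+\ip{\nabla h(u)}{r}\ge h(v)-\frac L2\|r\|^2$. Thus
\[
\Phi_k\ge F(v)-\tfrac72L_g\|r\|+40\|r\|^2/\gamma\ge F(v)-\gamma L_g^2.
\]

(c) Let $w=w_k$. Applying~\eqref{eq:sub} at $u$ and at $w$ gives
\[
|g(w)-g(u)-\ip p{w-u}|\le\tfrac32L\kappa^2\|r\|^2.
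\]
The same bound holds for $f$ at $(v,q)$ and for $h$ at $u$. Summing the three bounds and using~\eqref{eq:r}, we find
\[
\Big|F(w)-E_k+\tfrac1{2\gamma}\|r\|^2+\tfrac1\gamma\ip r{w-v}\Big|\le\tfrac92L\kappa^2\|r\|^2.
\]
Hence $|F(w)-E_k|\le2\kappa^2\gamma R_k^2$, which is the first claim. The vector $p'+q'+\nabla h(w)$ lies in $\partial F(w)$ and has norm at most $R_k+3\kappa L\|r\|\le2R_k$.

(d) Replacing the minimizer $v_1$ by $u_1$ gives $E_1\le F(u_1)$. For every $\bar q\in\partial f(u_1)$ we have $u_1=\prox_{\gamma f}(u_1+\gamma\bar q)$, so the Lipschitz bound on the proximal map gives $R_1\le1.1\Gamma$. Finally, if $\bar R<\infty$, then $\frac32|\ip{p_1}{\psi(r_1)}|\le\gamma L_g^2+\gamma R_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:potential} with $\bar R=\eps$. If $R_k>\eps$ for $k=1,\dotsc,K$, then parts (a), (b) and (d) give $K\gamma\eps^2/8\le\Phi_1-\Phi_{K+1}\le\gamma\Lambda$.
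\end{proof}

\subsection{Exact Convergence with a Fixed Penalty}

We come to the main result, in which the penalty is independent of the accuracy.

\begin{theorem}\label{thm:main}
Suppose that the common point property holds with constants $\kappa$ and $\delta$, as it does whenever $f,g\in\cP$. Let $\beta\ge10^4\kappa^2L$, and assume one of the following:
\begin{enumerate}
\item[(A)] $\delta=\infty$;
\item[(B)] $g$ is $L_g$-Lipschitz continuous and $\beta\ge25L_g/\delta$;
\item[(C)] $f,g\in\cP$, and $\beta$ exceeds a finite threshold that depends on the starting point.
\end{enumerate}
Then Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
\item[(i)] $\sum_kR_k^2<\infty$, so that $R_k\le\eps$ for some $k=\cO(\eps^{-2})$. In cases (A) and (B), with a consistent start, the sum is at most $8\Lambda$. Whenever $R_k\le\beta\delta$, there is a point $\tilde x_k$ with
\[
\|B(\tilde x_k-x_{k+1})\|\le\kappa R_k/\beta,\qquad\dist\big(0,\partial F(\tilde x_k)\big)\le2\|B\|R_k.
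\]
\item[(ii)] If $F$ is semialgebraic with bounded sublevel sets, then $(x_k,z_k,y_k)$ converges to a point $(x^*,Ax^*,y^*)$ with
\[
y^*\in\partial g(Ax^*),\qquad-\nabla h(x^*)-A^Ty^*\in\partial f(x^*).
\]
\item[(iii)] If $F$ is piecewise quadratic, then $(x_k,z_k,y_k)$ converges R-linearly to such a point, whether or not the sublevel sets are bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) In case (A), take $\bar R=\infty$. Lemma~\ref{lem:potential}(a) applies at every step, and $\Phi_k\ge F^*$ by part (c). In case (B), take $\bar R=\beta\delta$. If $R_k\le\bar R$, then $\|r_k\|\le\delta$ and a common point exists. So part (a) again applies at every step, and part (b) bounds $\Phi_k$ below. In both cases, summation and part (d) give the claims on $\sum_kR_k^2$.

In case (C), take $\bar R=\infty$; we may assume that $\delta<\infty$. Suppose that some index $k$ satisfies
\begin{equation}\label{eq:trap}
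\|r_k\|\le\delta,\qquad\gamma(\Phi_k-F^*)\le\kappa^2\delta^2.
\end{equation}
Part (c) then gives $\|r_k\|\le\delta/6$. By~\eqref{eq:res} and part (a), the index $k+1$ satisfies~\eqref{eq:trap} too. From then on $\Phi_k$ decreases as in part (a) and stays above $F^*$, so $\sum_kR_k^2<\infty$.

It remains to reach~\eqref{eq:trap}. A function in $\cP$ is continuous on its closed convex domain and is bounded below by a quadratic. Let $\Pi_f$ and $\Pi_g$ be the projections onto the two domains. For $u=\prox_{\gamma g}(s)$, comparison with $\Pi_gs$ gives
\[
\|u-\Pi_gs\|^2\le2\gamma\big(g(\Pi_gs)-g(u)\big).
\]
So $\prox_{\gamma g}\to\Pi_g$ uniformly on bounded sets as $\gamma\to0$, and likewise for $f$. The map $s_k\mapsto s_{k+1}$ therefore converges, uniformly on bounded sets, to
\[
T:=I+\Pi_f(2\Pi_g-I)-\Pi_g.
\]
This map is firmly nonexpansive and fixes every $\bar s\in\dom F$. Hence $\|T^js-T^{j-1}s\|^2\le\|s-\bar s\|^2/j$. Since $s_1$ stays bounded as $\gamma\to0$, there is a fixed $j$ such that $\|r_j\|\le\delta/10$ for all small $\gamma$, and the common point $w_j$ stays in a bounded subset of $\dom F$. Part (c) gives
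\[
\gamma(\Phi_j-F^*)\le\gamma\big(F(w_j)-F^*\big)+0.42\,\kappa^2\delta^2,
\]
so~\eqref{eq:trap} holds at $j$ for all small $\gamma$.

For the last claim of (i), write the common point as $w_k=B\tilde x_k$. Multiply the subgradient found in the proof of part (c) by $B^T$; its construction does not involve $\psi$.

(ii) and (iii). By (i), $R_k\to0$, so parts (a) and (c) of Lemma~\ref{lem:potential} apply for all large $k$. Then $\Phi_k$ decreases to a limit $\bar\Phi$, and $F(w_k)\to\bar\Phi$. We claim that for some $\vartheta\in[\frac12,1)$, some $c>0$ and all large $k$,
\begin{equation}\label{eq:loj}
F(w_k)-\bar\Phi\le c\,R_k^{1/\vartheta},
\end{equation}
with $\vartheta=\frac12$ in case (iii).

In case (ii), the sequence $w_k$ is bounded. By lower semicontinuity and~\eqref{eq:sub}, $F=\bar\Phi$ at each of its cluster points $\bar w$. The \L ojasiewicz inequality for lower semicontinuous semialgebraic functions~\cite{BDLS,ABS} states that
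\[
(F(w)-F(\bar w))^{\vartheta}\le c\,\dist(0,\partial F(w))
\]
for some $\vartheta<1$ and $c>0$, whenever $w$ is near $\bar w$ and $F(w)-F(\bar w)$ is positive and small. Covering the cluster set by finitely many such neighborhoods proves~\eqref{eq:loj}.

In case (iii), $\dom F$ is a finite union of relatively open polyhedra. On each of them $F$ equals a quadratic, whose gradient along the affine hull has norm at most $\dist(0,\partial F(w))$. If this quadratic has no critical point on the affine hull, its gradient is bounded away from zero, so the piece contains $w_k$ only finitely often. Otherwise it has a single critical value, from which it differs by at most a constant times the squared norm of its gradient. For a piece that is visited infinitely often, this value must be $\bar\Phi$. This proves~\eqref{eq:loj} with $\vartheta=\frac12$.

We finish with the usual argument~\cite{ABS}. Let $e_k:=\Phi_k-\bar\Phi$. For large $k$, \eqref{eq:loj} and Lemma~\ref{lem:potential} give
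\[
e_k\le c'R_k^{1/\vartheta},\qquad e_k-e_{k+1}\ge\gamma R_k^2/8.
\]
If $e_k=0$, the iteration has reached a fixed point. Otherwise,
\[
e_k^{1-\vartheta}-e_{k+1}^{1-\vartheta}\ge(1-\vartheta)e_k^{-\vartheta}(e_k-e_{k+1})\ge c''R_k
\]
with $c''>0$. So $\sum_k\|r_k\|<\infty$, and $s_k$ converges. If $\vartheta=\frac12$, then $e_k$ decreases geometrically, and so $\|r_k\|\to0$ and $s_k$ converge R-linearly. The vectors $u_k$, $v_k$ and $p_k$ are Lipschitz functions of $s_k$, so they converge in the same way. At the limit $r=0$, and~\eqref{eq:r} gives the stated optimality conditions.
\end{proof}

Lemma~\ref{lem:plq} and~\eqref{eq:tvkappa} give the following consequences.

\begin{corollary}
On every feasible quadratic program that is bounded below, split as in~\eqref{eq:problem} with $f,g\in\cP$, Algorithm~\ref{alg} converges R-linearly to a KKT point from any given start, for all sufficiently large $\beta$. On problem~\eqref{eq:tv} with MCP or SCAD, it converges R-linearly to a stationary point as soon as $\beta\ge10^4(1+d\|B\|)^2L$, for every image $b$ and every start.
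\end{corollary}

\begin{remark}
If $g$ is Lipschitz continuous, then $\kappa$ and $\delta$ need not be known. Choose $\beta\ge10^4L$, define $\Phi_k$ with $\kappa^2=\beta/(10^4L)$ and $\bar R=25L_g/\kappa$, and restart with $\beta$ doubled whenever the decrease in Lemma~\ref{lem:potential}(a) fails. Under the common point property there are finitely many restarts, and the last run has $\sum_kR_k^2<\infty$.
\end{remark}

\begin{remark}
The constants in the linear rate depend on the instance and the start. Polynomial bounds on them should not be expected, because computing a KKT point of a box-constrained quadratic program is CLS-complete~\cite{FGHS}.
\end{remark}

\subsection{Isotropic Regularizers}\label{sec:iso}

Lemma~\ref{lem:potential} needs common points only when the residual is small, that is, near stationary points. This lets us treat
\begin{equation}\label{eq:group}
g(z)=g_0(z)+\sum_i\lambda_i\|z^{(i)}\|,
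\end{equation}
where $g_0$ is smooth, $\lambda_i>0$, and the $z^{(i)}$ are disjoint blocks of coordinates. Isotropic total variation with MCP or SCAD has this form. A stationary point $x$ is \emph{nondegenerate} if $0$ lies in the relative interior of $\partial F(x)$.

\begin{theorem}\label{thm:iso}
Let $f$ be smooth, let $g$ be Lipschitz continuous and of the form~\eqref{eq:group}, and let $F$ have bounded sublevel sets and only nondegenerate stationary points. Fix a consistent start. Then for all sufficiently large $\beta$ we have $\sum_kR_k^2<\infty$, and Theorem~\ref{thm:main}(ii) holds. Moreover, for such $f$ and $g$ and almost every $b\in\R^d$, all stationary points of $F-\ip b\cdot$ are nondegenerate, whether or not those of $F$ are.
\end{theorem}

In denoising, $b$ is the observed image. The last claim is a case of the generic nondegeneracy of~\cite{DL}, and we include a short proof.

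\begin{proof}
Let $\mathcal B:=\{F\le F(u_1)+1\}$. We first show that there are $\kappa$ and $\bar R>0$ such that every pair with
\[
v\in\mathcal B,\qquad\|u-v\|\le\bar R,\qquad\|p+q+\nabla h(u)\|\le\bar R
\]
has a $\kappa$-common point. The vectors $p$ are bounded and the subdifferentials have closed graphs. So, as $\bar R\to0$, such points $v$ accumulate only at stationary points. By compactness, it suffices to consider $v$ near one stationary point $\bar w$.

Let $I:=\{i:\bar w^{(i)}=0\}$, and let a subscript $I$ select these blocks. Near $\bar w$ we have $g=g_1+\sum_{i\in I}\lambda_i\|(\cdot)^{(i)}\|$ with $g_1$ smooth. Also, $f$ is a smooth function $f_1$ plus the indicator of $S$. Write $p=\nabla g_1(u)+\pi$. Nondegeneracy provides $a>0$ and a vector $\bar\pi$, supported on the blocks in $I$, with
\[
\|\bar\pi^{(i)}\|\le\lambda_i-a\quad(i\in I),\qquad\nabla(f_1+g_1+h)(\bar w)+\bar\pi\perp S.
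\]
The norm $e$ of the projection of $\pi-\bar\pi$ onto $S$ can therefore be made arbitrarily small by shrinking $\bar R$ and the neighborhood.

Let $w$ be the projection of $v$ onto $\{w\in S:w_I=0\}$. Then $\|v-w\|\le C\|v_I\|$, where $C$ depends only on $S$ and $I$. Since $\ip{\pi-\bar\pi}{w}=0$ and $\pi$ is bounded,
\[
a\|u_I\|\le\ip{\pi-\bar\pi}{u}=\ip{\pi-\bar\pi}{u-v}+\ip{\pi-\bar\pi}{v-w}\le C'\|u-v\|+eC\|v_I\|.
\]
For $eC\le a/2$, it follows that $\|v_I\|$, and hence $\|v-w\|$, is at most a constant times $\|u-v\|$. As $w_I=0$, the vectors $p':=\nabla g_1(w)+\pi$ and $q':=q+\nabla f_1(w)-\nabla f_1(v)$ are subgradients at $w$. Thus $w$ is a common point.

Enlarge $\kappa$ so that $\kappa\ge25L_g/\bar R$, and take $\beta$ large. By Lemma~\ref{lem:potential}(b) and (d), $\Phi_k\le\Phi_1$ implies $v_k\in\mathcal B$, and then part (a) applies at step $k$. By induction it applies at every step. Summability follows from part (b), and convergence follows as in Theorem~\ref{thm:main}.

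For the last claim we return to the original variables. Let $X_I$ be the set of $x$ for which $(Ax)^{(i)}$ vanishes exactly for $i\in I$. It is relatively open in a subspace $N_I$. On $X_I$ we have $\partial F(x)=\ell_I(x)+Z_I$, where $\ell_I$ is locally Lipschitz and $Z_I$ is a compact convex set spanning $N_I^\perp$. The exceptional vectors $b$ have the form $\ell_I(x)+y$, with $x\in X_I$ and $y$ on the relative boundary of $Z_I$. These points $(x,y)$ form a null set in $N_I\times N_I^\perp\cong\R^d$, and locally Lipschitz maps preserve null sets.
\end{proof}

\section{Limits of Fixed Smoothing}\label{sec:limits}

The first example below shows that the penalties in Theorems~\ref{thm:general} and~\ref{thm:main}, of orders $\eps^{-2}$ and $\kappa^2L$, cannot be reduced by more than an absolute factor. The second shows that the common point property cannot be dropped from Theorem~\ref{thm:main}(B). Both use the classical ADMM, with $h=0$ and $G=0$.

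\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] For every $\beta\ge2$ there are a piecewise quadratic problem, with $L=L_g=1$, $\delta=\infty$ and $\kappa=2\sqrt\beta$, and a consistent start such that $R_k\ge(24\beta)^{-1/2}$ for all $k$.
\item[(ii)] There is a semialgebraic problem, with $f$ smooth, $g$ Lipschitz continuous and weakly convex, and $F(x)=\frac12\|x\|^2$, such that for every sufficiently large $\beta$ some start makes $R_k$ a positive constant.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $t:=\beta^{-1/2}$. For $x\in\R$, set $Ax:=(\sqrt{1-t^2}\,x,\,tx)$, and let $g$ be the absolute value of the second coordinate. Let $-f'(x)$ be the projection of $x$ onto $[-t/2,t/2]$. Then $F=f+t|\cdot|$ is coercive, and $0$ is its only stationary point.

Consider a pair $(u,p;v,q)$. If the second coordinate of $v$ is zero or has the sign of that of $u$, then $w=v$ is a common point. Otherwise $t\|v\|\le\|u-v\|$, and $w=0$ is a $(2/t)$-common point.

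Put $a:=1/(\beta-1)\le1$, and consider the recursion
\[
X_{k+1}=X_k-aY_k,\qquad Y_{k+1}=Y_k+X_{k+1},\qquad(X_1,Y_1)=(0,\tfrac14).
\]
Direct substitution shows that, for all $k$,
\begin{equation}\label{eq:inv}
X_k^2+aY_k^2-aX_kY_k=X_{k+1}^2+aY_k^2+aX_{k+1}Y_k=a/16.
\end{equation}
Since $a|XY|\le\frac12(X^2+aY^2)$, we get $|X_k|,|Y_k|<\frac12$. Within these bounds,
\[
x_k=tX_k,\qquad z_k=(\sqrt{1-t^2}\,x_k,0),\qquad y_k=(0,Y_k)
\]
satisfy the optimality conditions of~\eqref{eq:admm}, so they are the iterates. Finally, $R_k^2=X_{k+1}^2+aY_k^2$, which is at least $a/24$ by~\eqref{eq:inv}.

(ii) Identify $\R^2$ with $\mathbb C$. Let $\chi$ be a compactly supported, $C^2$, piecewise polynomial function that equals $1$ on $[0,1]$. Set
\[
Ax:=(x,0)\in\mathbb C^2,\qquad g(z,\zeta):=\big|\zeta-\chi(|z|^2)^2z^2\big|,\qquad f(x):=\big(\tfrac12-\chi(|x|^2)^2\big)|x|^2.
\]
Then $F=\frac12|x|^2$. The function $g$ is a norm composed with a smooth Lipschitz map, so it is Lipschitz continuous and weakly convex. For $|z|<1$ and $\zeta\neq z^2$, its gradient is $(-2Y\bar z,Y)$, where $Y=(\zeta-z^2)/|\zeta-z^2|$.

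We look for a rotating orbit. With $|\omega|=|Y|=1$ and small $\rho,m>0$, let
\[
z_k=\big(\rho\omega^k,\ (\rho^2+mY)\omega^{2k}\big),\qquad y_k=\big(-2\rho Y\omega^k,\ Y\omega^{2k}\big)=\nabla g(z_k).
\]
The first component of the multiplier update forces $x_{k+1}=\rho\omega^k\big(\omega-2Y(\omega-1)/\beta\big)$. The $x$-step and the second component of the multiplier update then reduce to
\begin{equation}\label{eq:wave}
Y=\frac{\beta\big((\beta-1)\omega-\beta\big)}{2\big(1+(\beta-1)\omega\big)},\qquad1-\omega^{-2}=-\beta\rho^2\bar Y-\beta m.
\end{equation}
These conditions suffice, because both subproblems are strongly convex for large $\beta$.

Put $\omega=e^{\mathrm i\tau/\beta}$. As $\beta\to\infty$, the expression for $Y$ tends to $(-1+\mathrm i\tau)/2$, uniformly for $\tau\in[1,2]$. By the intermediate value theorem, for large $\beta$ we can choose $\tau$ so that $|Y|=1$. Then $\tau\to\sqrt3$ and $Y\to(-1+\mathrm i\sqrt3)/2$. The imaginary and real parts of the second equation in~\eqref{eq:wave} give
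\[
\rho^2=\frac{\sin(2\tau/\beta)}{\beta\operatorname{Im}Y}\sim\frac4{\beta^2},\qquad m=-\rho^2\operatorname{Re}Y-\frac{1-\cos(2\tau/\beta)}\beta\sim\frac2{\beta^2}.
\]
Both are positive and small, as required. By rotational symmetry $R_k$ is constant, and it is positive because the orbit is not a fixed point.
\end{proof}

\section{Conclusions}

For weakly convex composite problems with polyhedral kinks, the smoothing parameter need not tend to zero and the operator need not be surjective. The classical multiplier update with a fixed penalty converges to an exact stationary point of every coercive semialgebraic problem in this class, and it does so linearly on every piecewise quadratic problem that is bounded below. The required penalty has order $\kappa^2L$, and this order is sharp. For a general Lipschitz weakly convex term, a fixed penalty attains accuracy of order $\beta^{-1/2}$ and no better in the worst case.

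The results have two limitations. Without structure, our $\cO(\eps^{-4})$ bound for unmodified ADMM is weaker than the bounds for variable smoothing and its accelerated relatives. For total variation, our threshold grows polynomially with the size of the image, and we do not know whether it must grow on a two-dimensional grid.

\end{document}
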